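\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[breaklinks]{hyperref}

\newcommand{\sR}{\mathsf{R}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\M}{\mathrm{M}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\begin{document}
\title{Implications between J\'onsson, Gumm\\ and other path terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
J\'onsson terms, Gumm terms, their directed versions, Pixley terms and
Hagemann-Mitschke terms belong to one family of strong Maltsev conditions,
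indexed by paths. We determine all implications among these conditions, with
exact lengths and with any finite number of hypotheses. The answer is a
combinatorial test on words, and it is the same for finite algebras as for
arbitrary varieties. In particular, any solid backward edge of a path can be
turned forward without lengthening the path or losing any case of absorption.
We also prove that a variety with Day terms $m_0,\dots,m_n$ has a chain of
$n-1$ Gumm terms and a chain of $n-1$ directed Gumm terms. This is optimal,
and replaces the quadratic bound of Lakser, Taylor and Tschantz.
\end{abstract}

\section{Introduction}
B. J\'onsson~\cite{jonsson} characterized congruence distributive (CD)
varieties by a chain of ternary terms in 1967, and H.-P. Gumm~\cite{gumm}
later did the same for congruence modular (CM) varieties. A. Kazda, M. Kozik,
R. McKenzie and M. Moore~\cite{kkmm} proved that both chains can be replaced
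by directed ones. All of these chains are instances of a scheme introduced by
A. Kazda and M. Valeriote~\cite{kv}, which we describe in the language of
words.

A \emph{pattern} is a nonempty word $P=p_1\dots p_n$ in the letters $\sR$
(a solid edge pointing right), $\sL$ (a solid edge pointing left) and $\sD$
(a dashed edge pointing left). The \emph{path condition} $\M(P)$ asks for
binary terms $s_0,\dots,s_n$ and ternary terms $t_1,\dots,t_n$ such that
$s_0(x,z)=x$, $s_n(x,z)=z$, and
\begin{equation}\tag{$\M(P)$}
\begin{aligned}
 &t_i(x,x,z)=s_{i-1}(x,z),\quad t_i(x,z,z)=s_i(x,z)
   &&\text{if } p_i=\sR,\\
 &t_i(x,z,z)=s_{i-1}(x,z),\quad t_i(x,x,z)=s_i(x,z)
   &&\text{if } p_i\neq\sR,\\
 &t_i(x,y,x)=x &&\text{if } p_i\neq\sD.
\end{aligned}
\end{equation}
(Dashed edges pointing right are left out because they make the condition
trivial.) The letters $\sR,\sL$ and the words made of them are called
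\emph{solid}. The conditions of~\cite{kkmm} have the following patterns.
\begin{center}
\begin{tabular}{lll}
J\'onsson terms & $\mathrm{J}(n)$ & $(\sR\sL)^n\sR$\\
directed J\'onsson terms & $\mathrm{DJ}(n)$ & $\sR^n$\\
Gumm terms & $\mathrm{G}(n)$ & $(\sR\sL)^n\sR\sD$\\
directed Gumm terms & $\mathrm{DG}(n)$ & $\sR^n\sD$\\
Pixley terms & $\mathrm{P}(n)$ & $\sL^n$
\end{tabular}
\end{center}
Thus a variety is CD if and only if it satisfies some $\mathrm{J}(n)$, and CM
if and only if it satisfies some $\mathrm{G}(n)$. It has $(n+1)$-permuting
congruences if and only if it satisfies $\M(\sD^n)$, see~\cite{hm}.

The substance of the main theorem of~\cite{kkmm} is three implications
between path conditions: $\mathrm{J}(n)$ implies some $\mathrm{DJ}(m)$;
$\mathrm{G}(n)$ implies some $\mathrm{DG}(m)$; and $\mathrm{J}(n)$ together
with $\M(\sD^k)$ implies $\mathrm{P}(k)$, a result first obtained by
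P. Lipparini. The value of $m$ found there grows faster than exponentially in
$n$. Lipparini~\cite{short} has since proved that $\mathrm{J}(n)$ implies
$\mathrm{DJ}(2n+1)$, which is best possible by~\cite{sharp}. He has also
shown that in a CD variety the dashed edge of a Gumm chain can be made
solid~\cite{alvin}. More general paths are treated in~\cite{short} under the
assumption that two-generated algebras are finite, and it is left open there
whether this assumption is needed.

Our purpose is to find every implication between path conditions. To state
the answer, we add an auxiliary letter $\sX$ and order the four letters by
\[
 \sL<\sR<\sX,\qquad \sL<\sD<\sX,
\]
with $\sR$ and $\sD$ incomparable. For words $U=u_1\dots u_n$ and
$V=v_1\dots v_m$ we write $U\preceq V$ if there are $j_1<\dots<j_n$ with
$u_i\leq v_{j_i}$ for all $i$. The \emph{reversal} of $U$ is $u_n\dots u_1$.
If $P$ is a pattern, then $\widetilde P$ denotes the result of changing any
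$\sD$ in the first or last position of $P$ to $\sL$.

Every pattern $Q$ can be written uniquely as $Q_0\sD Q_1\sD\cdots\sD Q_r$,
where the \emph{segments} $Q_j$ are solid and possibly empty. Given an integer
$N\geq1$ and a set $S\subseteq\{0,\dots,r\}$, we form the word $Q^S$ as
follows. For $j\in S$, replace the whole segment $Q_j$ by $\sR^N$. In the
other segments, replace each $\sL$ by $\sD$ and each $\sR$ by $\sX$.

\begin{thm}\label{thm:main}
Let $P_1,\dots,P_k$ and $Q$ be patterns, and let $N$ be the largest length of
a $P_i$. The following are equivalent.
\begin{enumerate}
\item[(1)] Every variety that satisfies $\M(P_1),\dots,\M(P_k)$ satisfies
 $\M(Q)$.
\item[(2)] Every finite idempotent algebra that satisfies
 $\M(P_1),\dots,\M(P_k)$ satisfies $\M(Q)$.
\item[(3)] Both of these conditions hold:
 \begin{enumerate}
 \item[(a)] if $Q$ is solid, then some $P_i$ is solid;
 \item[(b)] for every $S$ there is an $i$ such that $\widetilde P_i$ or its
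  reversal is $\preceq Q^S$.
 \end{enumerate}
\end{enumerate}
\end{thm}

The implication (1)$\Rightarrow$(2) is trivial. We prove (3)$\Rightarrow$(1)
in Section~\ref{sec:terms} and (2)$\Rightarrow$(3) in Section~\ref{sec:two}.
By the equivalence of (1) and (2), a finiteness assumption such as the one
in~\cite{short} is never needed for an implication between path conditions.
For the chains in our table, and for many others, the test becomes simpler.

\begin{cor}\label{cor:cm}
Suppose that $\sD$ occurs in the pattern $P$ at most in the first and last
positions. Then $\M(P)$ implies $\M(Q)$ if and only if $\widetilde P$ or its
reversal is $\preceq Q$, and $Q$ contains $\sD$ in case $P$ does.
\end{cor}
\begin{proof}
The word $\widetilde P$ is solid. If $W$ is a solid word of length at most
$N$, then $W\preceq Q^{\emptyset}$ is equivalent to $W\preceq Q$, and the
latter implies $W\preceq Q^S$ for all $S$.
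\end{proof}

Taking $Q=\sR^m\sD$ and $S=\{0\}$ in Theorem~\ref{thm:main}, one sees that
the corollary covers exactly those path conditions that imply congruence
modularity. As special cases, $\mathrm{J}(n)$ implies $\mathrm{DJ}(m)$, and
$\mathrm{G}(n)$ implies $\mathrm{DG}(m)$, precisely when $m\geq 2n+1$.

Congruence modularity was first characterized by A. Day~\cite{day}, by a
condition that is not a path condition. \emph{Day terms} are quaternary terms
$m_0,\dots,m_n$ satisfying
\begin{equation}\tag{$\mathrm{Day}(n)$}
\begin{aligned}
 &m_0(x,y,z,u)=x,\qquad m_n(x,y,z,u)=u,\\
 &\begin{aligned}
  &m_j(x,y,y,x)=x &&\text{for } 0\leq j\leq n,\\
  &m_j(x,x,u,u)=m_{j+1}(x,x,u,u) &&\text{for even } j<n,\\
  &m_j(x,y,y,u)=m_{j+1}(x,y,y,u) &&\text{for odd } j<n.
 \end{aligned}
\end{aligned}
\end{equation}
Let a \emph{Gumm chain of length $k$} mean terms for the pattern
$\dots\sL\sR\sL\sR\sD$ with $k$ letters, in which the solid letters alternate.
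H. Lakser, W. Taylor and S. Tschantz~\cite{ltt} obtained from
$\mathrm{Day}(n)$ a Gumm chain of length $n^2-n$, and asked for the best
value. The problem is discussed in~\cite{alvin,sharp}, and in~\cite{alvin} a
quadratic bound on the number of J\'onsson terms of a CD variety is derived
from their result. We solve it as follows.

\begin{thm}\label{thm:day}
Let $n\geq2$ and let $\V$ be a variety that satisfies $\mathrm{Day}(n)$.
\begin{enumerate}
\item[(1)] $\V$ has a Gumm chain of length $n-1$, and satisfies
 $\M(\sR^{n-2}\sD)$.
\item[(2)] If $\V$ is CD, then it satisfies $\M(Q)$ for both alternating
 solid patterns $Q$ of length $n-1$.
\end{enumerate}
Moreover, some CD variety satisfies $\mathrm{Day}(n)$ but no $\M(Q)$ with $Q$
of length less than $n-1$.
\end{thm}

In the terminology of~\cite{alvin}, every $n$-modular variety is $n$-Gumm,
and every $n$-modular CD variety is $n$-distributive. The proof is in
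Section~\ref{sec:day}.

\section{Absorption}\label{sec:abs}
The directed terms of~\cite{kkmm} witness all the absorption that the original
terms do. Our construction has the same feature. Following~\cite{kkmm}, we say
that a subalgebra $\bB\leq\bA$ \emph{middle absorbs} $\bA$ with respect to a
ternary idempotent term $t$ if $t(B,A,B)\subseteq B$. A \emph{weak $P$-chain}
is a sequence $t_1,\dots,t_n$ that satisfies $\M(P)$, for suitable $s_i$, with
the equations $t_i(x,y,x)=x$ omitted. We say that $\bB$ absorbs $\bA$ with
respect to this chain if it middle absorbs $\bA$ with respect to each $t_i$
for which $p_i$ is solid.

\begin{thm}\label{thm:abs}
Let $P\preceq Q$ be patterns, and let $\mathcal T$ be a weak $P$-chain of a
variety $\V$. Then $\V$ has a weak $Q$-chain $\mathcal T'$ such that, for all
$\bB\leq\bA\in\V$, if $\bB$ absorbs $\bA$ with respect to $\mathcal T$, then
it does so with respect to $\mathcal T'$.
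\end{thm}

We shall prove this at the end of Section~\ref{sec:walks}. Here we set up a
framework that handles ordinary and weak chains together.

Fix a variety $\V$. All terms in weak chains and all Day terms are idempotent,
so from now on \emph{term} means idempotent term of $\V$. Fix also a class
$\K$ of pairs $(B,\bA)$, where $\bA\in\V$ and $B\subseteq A$ is closed under
all such terms. Call a term $t$ of arity at least three \emph{absorbing} if
\[
 t(B,A,B,\dots,B)\subseteq B\qquad\text{for all }(B,\bA)\in\K.
\]
In the \emph{standard case}, $\K$ consists of all pairs $(\{a\},\bA)$ with
$a\in A$, and $t$ is absorbing if and only if $\V$ satisfies
$t(x,y,x,\dots,x)=x$.

Let $F_2$ be the set of terms in $x,z$ modulo the identities of $\V$. We use
three binary relations on $F_2$:
\begin{align*}
 F&=\{(t(x,x,z),\,t(x,z,z)) : t \text{ a ternary term}\},\\
 E&=\{(t(x,x,z),\,t(x,z,z)) : t \text{ an absorbing ternary term}\},\\
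 H&=\{(t(x,x,z,z),\,t(x,z,x,z)) : t \text{ an absorbing quaternary term}\}.
\end{align*}
The first two come from~\cite{kkmm}, and the third will give a meaning to the
letter $\sX$. We write $u\dashrightarrow v$ for $(u,v)\in F$ and $u\to v$ for
$(u,v)\in E$. As in~\cite{kv,short}, the arrows do not denote transitive
closures. A relation is \emph{admissible} if all terms preserve it.

\begin{lm}\label{lm:basic}
The relations $E,F,H$ have these properties.
\begin{enumerate}
\item[(1)] They are reflexive and admissible.
\item[(2)] $E\subseteq F$ and $E\cup F^{-1}\subseteq H$, and
 $x\dashrightarrow u\dashrightarrow z$ for all $u\in F_2$.
\item[(3)] If $t$ is absorbing, then
 \[
  t(E,F,E,\dots,E)\subseteq E\quad\text{and}\quad
  t(H,F_2\times F_2,H,\dots,H)\subseteq H.
 \]
\end{enumerate}
\end{lm}
\begin{proof}
A term that does not depend on its second variable is absorbing, which gives
reflexivity. For ternary $t$, regard $t(x,y,z)$ and $t(x,y',z)$ as terms in
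$x,y,y',z$. These show that $E\subseteq H$ and $F^{-1}\subseteq H$,
respectively. The terms $u(x,y)$ and $u(y,z)$ witness
$x\dashrightarrow u\dashrightarrow z$.

If $t_1,\dots,t_k$ are absorbing terms in the same variables, then
$f(t_1,\dots,t_k)$ is absorbing for every term $f$. This gives admissibility.
If $f$ is itself absorbing, then $t_2$ may be arbitrary. This gives (3),
because every pair $(u,v)$ has the form $(g(x,x,z,z),g(x,z,x,z))$, namely for
$g(x,y,y',z)=u(v(x,y),v(y',z))$.
\end{proof}

\section{Walks in the free algebra}\label{sec:walks}
In this section $\K$ is arbitrary, and words may use all four letters and may
be empty. Put
\[
 \rho(\sR)=E,\qquad \rho(\sL)=E^{-1},\qquad \rho(\sD)=F^{-1},\qquad
 \rho(\sX)=H.
\]
For a word $W=w_1\dots w_m$, a \emph{$W$-walk} is a sequence
$c=(c_0,\dots,c_m)$ in $F_2$ with $(c_{i-1},c_i)\in\rho(w_i)$ for all $i$. We
say that $W$ \emph{holds} if there is a $W$-walk from $x$ to $z$. In the
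standard case, a pattern $P$ holds if and only if $\V$ satisfies $\M(P)$.

By reflexivity, each constant sequence $\bar u=(u,\dots,u)$ is a walk, and a
word that holds continues to hold when letters are inserted into it. Also, if
$W$ holds, then so does its reversal. To see this, read the walk backwards,
exchange $x$ and $z$, and exchange the first and last variable in each term
that witnesses an edge.

Our main tool is the next theorem. It lets us lower a letter whenever its
position can be bridged by a solid word of any length.

\begin{thm}\label{thm:core}
Let $U,V$ be words, and suppose that $UWV$ holds for some solid word $W$.
\begin{enumerate}
\item[(1)] If $U\sD V$ holds, then $U\sL V$ holds.
\item[(2)] If $U\sX V$ holds, then $U\sR V$ holds.
\end{enumerate}
\end{thm}

We shall build new walks by substituting two walks into a third. The
substitution rules for $E$ and $F$, their use in reversing an arrow, and the
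use of shifted products to produce dashed arrows are due to
Lipparini~\cite[Sections 3 and 4]{short}, who in turn builds on~\cite{kkmm}.
The new ingredients are the relation $H$ and Lemmas~\ref{lm:erode}
and~\ref{lm:shift}, which supply the side conditions of the rules along an
arbitrary word.

Until Lemma~\ref{lm:shift} is proved, we fix a word $w_1\dots w_m$, and all
walks are walks for this word.

\begin{df}
For walks $c,d$ we write $c\ll d$ if, for each $1\leq i\leq m$,
\[
\begin{aligned}
 &c_{i-1}\dashrightarrow d_i &&\text{if } w_i=\sR,\\
 &c_i\dashrightarrow d_{i-1} &&\text{if } w_i\in\{\sL,\sD\},\\
 &(d_{i-1},c_i)\in H &&\text{if } w_i=\sX.
\end{aligned}
\]
\end{df}

This relation need not be transitive. Note that for $w_i\neq\sR$ the
requirement follows from $c_i\dashrightarrow d_{i-1}$, and also from
$(d_{i-1},c_i)\in\rho(w_i)$. By Lemma~\ref{lm:basic}, every walk $c$ satisfies
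$c\ll c$ and $\bar x\ll c\ll\bar z$.

For $u,v\in F_2$ define the product $u\cdot v=u(v,z)$. It is associative, has
identity element $x$, and satisfies $z\cdot v=z$. Sequences are multiplied
coordinatewise.

\begin{lm}\label{lm:subst}
Let $s,c,d,c',d'$ be walks.
\begin{enumerate}
\item[(1)] If $c\ll d$, then the sequence $s(c,d)$ with entries
 $s_i(c_i,d_i)$ is a walk.
\item[(2)] The relations $E,F,H$ are closed under the product. Hence
 $c\cdot c'$ is a walk, and $c\ll d$, $c'\ll d'$ imply
 $c\cdot c'\ll d\cdot d'$.
\end{enumerate}
\end{lm}
\begin{proof}
(1) We check each edge separately. Let $t$ witness that
$(s_{i-1},s_i)\in\rho(w_i)$. The entries $i-1$ and $i$ of $s(c,d)$ are
obtained by applying $t$ to the rows of
\[
 \begin{pmatrix} c_{i-1}&c_{i-1}&d_{i-1}\\ c_i&d_i&d_i\end{pmatrix}
 \qquad\text{if } w_i=\sR,
\]
and to the rows of
\begin{equation}\label{eq:matrices}
 \begin{pmatrix} c_{i-1}&d_{i-1}&d_{i-1}\\ c_i&c_i&d_i\end{pmatrix}
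 \qquad\text{or}\qquad
 \begin{pmatrix} c_{i-1}&c_{i-1}&d_{i-1}&d_{i-1}\\ c_i&d_i&c_i&d_i\end{pmatrix}
\end{equation}
if $w_i\in\{\sL,\sD\}$ or $w_i=\sX$, respectively. For $\sR$ the columns lie
in $E,F,E$, and for $\sL$ they lie in $E^{-1},F^{-1},E^{-1}$. For $\sD$ they
all lie in $F^{-1}$. For $\sX$ the first, third and fourth lie in $H$. In each
case Lemma~\ref{lm:basic} applies.

(2) Use (1) for words with one letter, taking $d=\bar z$.
\end{proof}

\begin{lm}\label{lm:erode}
For every walk $c$ starting at $x$ there are walks
\[
 c=c^0\ll c^1\ll\dots\ll c^k=\bar x,
\]
all of which start at $x$.
\end{lm}
\begin{proof}
We use induction on the least $p$ such that $c_p=c_{p+1}=\dots=c_m$. If $p=0$,
then $c=\bar x$. Suppose that $p\geq1$, and put $u=c_{p-1}$ and $v=c_p$. There
is $v'\in F_2$ such that
\[
 u\to v'\dashleftarrow v\qquad\text{and}\qquad (u,v')\in\rho(w_p).
\]
Indeed, take $v'=v$ if $w_p=\sR$, and $v'=u$ if $w_p\in\{\sL,\sD\}$. If
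$w_p=\sX$, then $u=t(x,x,z,z)$ and $v=t(x,z,x,z)$ with $t$ absorbing, and we
take $v'=t(x,z,z,z)$. The two arrows are then witnessed by $t(x,y,z,z)$ and
$t(x,z,y,z)$, and $(u,v')\in E\subseteq H$.

Define heights on $\{p,\dots,m\}$ by $h(p)=0$, by $h(i)=h(i-1)+1$ if
$w_i=\sR$, and by $h(i)=h(i-1)-1$ otherwise. For $-m\leq r\leq m$ put
\[
 b^r_i=\begin{cases}
  c_i&\text{if } i<p,\\
  v'&\text{if } i\geq p\text{ and } h(i)\geq r,\\
  u&\text{if } i\geq p\text{ and } h(i)<r.
 \end{cases}
\]
We claim that these sequences are walks, and that
\[
 c\ll b^{-m}\ll b^{-m+1}\ll\dots\ll b^m.
\]
Since they start at $x$, and $b^m$ is constant from position $p-1$ on, this
will complete the induction.

On an edge $i<p$, all the sequences agree with $c$, and $c\ll c$. On the edge
$p$, each of them, including $c$, has the form $(u,v'')$ with
$(u,v'')\in\rho(w_p)$. So the requirement for $\ll$ on this edge is met by any
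two of them.

Now let $i>p$, and write $\{i-1,i\}=\{j,j'\}$ with $h(j')=h(j)+1$. Whatever
the letter $w_i$, a solid arrow from entry $j$ to entry $j'$ suffices for the
walk condition, and a dashed arrow from entry $j$ of one walk to entry $j'$ of
the next suffices for $\ll$. We have $b^r_j\to b^r_{j'}$ because $u\to v'$.
Moreover, $c_j=v\dashrightarrow v'=b^{-m}_{j'}$ and $b^r_j=b^{r+1}_{j'}$. This
proves the claim.
\end{proof}

\begin{lm}\label{lm:shift}
If $c,d$ are walks and $c$ starts at $x$, then there is a walk $e$ starting at
$x$ such that $c\cdot e\ll d\cdot e$.
\end{lm}
\begin{proof}
Take $c^0,\dots,c^k$ from Lemma~\ref{lm:erode}, where we may assume $k\geq1$,
and let $e=c^1\cdots c^k$. Since $c^k=\bar x$ is the identity element, a
comparison of corresponding factors gives
\[
 c\cdot e=\bar x\cdot c^0\cdot c^1\cdots c^{k-1}
 \ \ll\ d\cdot c^1\cdot c^2\cdots c^k=d\cdot e. \qedhere
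\]
\end{proof}

We can now straighten a zigzag.

\begin{lm}\label{lm:zigzag}
If $U\sD V$ and $U\sL\sR\sL V$ hold, then $U\sL V$ holds. If $U\sX V$ and
$U\sR\sL\sR V$ hold, then $U\sR V$ holds.
\end{lm}
\begin{proof}
Let $(q,q',q^+)$ be $(\sL,\sR,\sD)$ in the first case and $(\sR,\sL,\sX)$ in
the second. Let $m$ be the length of $UqV$, and $k$ the position of the
displayed letter $q$. Choose a $Uq^+V$-walk $s$ and a $Uqq'qV$-walk $a$, both
from $x$ to $z$. Then
\[
 c_i=a_{\min(i,k)},\qquad d_i=a_{\max(i+2,k+1)}\qquad(0\leq i\leq m)
\]
define $UqV$-walks. As $\rho(q')=\rho(q)^{-1}$, they satisfy
\begin{equation}\label{eq:cd}
 c_0=x,\qquad d_m=z,\qquad (d_{k-1},c_k)\in\rho(q).
\end{equation}
Take $e$ from Lemma~\ref{lm:shift}. Since $(e_{k-1},e_k)\in\rho(q)$,
Lemma~\ref{lm:subst}(2) shows that \eqref{eq:cd} remains true for $c\cdot e$
and $d\cdot e$. So we may assume that $c\ll d$.

The sequence $s(c,d)$ runs from $x$ to $z$. By Lemma~\ref{lm:subst}(1),
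applied to single edges, it satisfies the condition for a $UqV$-walk on every
edge other than $k$. For the edge $k$, consider~\eqref{eq:matrices} with
$i=k$. If $q=\sL$, then all columns of the first matrix lie in $E^{-1}$,
by~\eqref{eq:cd}, and $E^{-1}$ is admissible. If $q=\sR$, then the columns of
the second matrix lie in $E,F,E,E$, by~\eqref{eq:cd} and $c\ll d$, and the
term applied to them is absorbing. In both cases the resulting pair is in
$\rho(q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
(1) Inserting letters into $W$, we see that $U\sL(\sR\sL)^kV$ holds for some
$k\geq0$. If $k\geq1$, put $V'=(\sR\sL)^{k-1}V$. Then $U\sL\sR\sL V'$ and
$U\sD V'$ hold, so $U\sL V'$ holds by Lemma~\ref{lm:zigzag}. Thus $k$ can be
lowered to $0$. The proof of (2) is the same, with $\sL$ and $\sR$ exchanged
and $\sX$ in place of $\sD$.
\end{proof}

\begin{cor}\label{cor:order}
If $W\preceq W'$ and $W$ holds, then $W'$ holds.
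\end{cor}
\begin{proof}
We may insert letters, and we have
$\rho(\sL)\subseteq\rho(\sD)\subseteq\rho(\sX)$ and
$\rho(\sR)\subseteq\rho(\sX)$. It remains to pass from $U\sL V$ to $U\sR V$.
If $U\sL V$ holds, then so does $U\sX V$, and Theorem~\ref{thm:core}(2)
applies with the solid word $\sL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abs}]
Let $\K$ consist of all $(B,\bA)$ such that $\bB$ absorbs $\bA\in\V$ with
respect to $\mathcal T$. Then $P$ holds, so $Q$ holds by
Corollary~\ref{cor:order}. The terms that witness the edges of a $Q$-walk from
$x$ to $z$ form the chain $\mathcal T'$.
\end{proof}

\section{Solid and dashed terms}\label{sec:terms}
From here on we work in the standard case. Our first consequence of
Theorem~\ref{thm:core} contains both the theorem on Pixley
terms~\cite[Theorem 1.1(2)]{kkmm} and the theorem on Gumm chains in CD
varieties~\cite[Theorem 4]{alvin}.

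\begin{cor}\label{cor:solid}
Let $\V$ satisfy $\M(U\sD V)$. If $\V$ is CD, or if $\V$ is CM and $UV$
contains $\sD$, then $\V$ satisfies $\M(U\sL V)$.
\end{cor}
\begin{proof}
If $\V$ is CD, then some solid word $W$ holds, and hence $UWV$ holds. If $\V$
is CM, then $W\sD$ holds for some solid $W$. Passing to reversals, we may
assume that $V$ contains $\sD$, and again $UWV$ holds. Now apply
Theorem~\ref{thm:core}(1).
\end{proof}

At the two ends of a word, modularity is not needed.

\begin{lm}\label{lm:end}
Let $V$ be a word that contains $\sD$. If $\sD V$ holds, then $\sL V$ holds.
If $V\sD$ holds, then $V\sL$ holds.
\end{lm}
\begin{proof}
By reversal it is enough to prove the first statement, and by
Theorem~\ref{thm:core}(1) it is enough to show that $\sR V$ holds. Let
$s_0,\dots,s_n$ be a $\sD V$-walk from $x$ to $z$, and let $t$ be a term with
$t(x,z,z)=x$ and $t(x,x,z)=s_1$. Choose $l\geq2$ such that the $l$-th letter
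of $\sD V$ is $\sD$.

Put $b_i=z$ for $1\leq i<l$ and $b_i=x$ for $l\leq i\leq n$. This is a
$V$-walk, indexed from $1$ to $n$. By admissibility the elements
$c_i=t(s_i,b_i,x)$ form a $V$-walk, and by Lemma~\ref{lm:subst}(1) so do the
elements $s_i(x,c_i)$. The last walk ends at $c_n=t(z,x,x)=z$. It remains to
show that $x\to s_1(x,c_1)$. The term
\[
 f(x,y,z)=t\big(x,\ t(x,y,z),\ t(s_1(x,z),y,x)\big)
\]
does this, because
\begin{align*}
 f(x,y,x)&=t(x,t(x,y,x),t(x,y,x))=x,\\
 f(x,x,z)&=t(x,s_1,s_1)=x,\\
 f(x,z,z)&=t(x,x,c_1)=s_1(x,c_1). \qedhere
\end{align*}
\end{proof}

\begin{lm}\label{lm:tilde}
Suppose that the pattern $P$ holds, that $\widetilde P\preceq W$, and that $W$
contains $\sD$. Then $W$ holds.
\end{lm}
\begin{proof}
Let $P=p_1\dots p_n$. If $n=1$, then $P\preceq W$, so assume that $n\geq2$.
Let the positions $j_1<\dots<j_n$ witness $\widetilde P\preceq W$, and let $W$
have $\sD$ in position $k$. If $p_1=\sD$ and $k<j_1$, replace $j_1$ by $k$. If
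$p_n=\sD$ and $k>j_n$, replace $j_n$ by $k$. This is allowed since $\sL$ is
the least letter. We may also discard all letters of $W$ outside the positions
$j_1,\dots,j_n,k$.

Now $j_1$ is the first position of $W$ if $p_1=\sD$, and $j_n$ is the last if
$p_n=\sD$. Hence, by writing $\sD$ in at most two end positions of $W$, both
different from $k$, we obtain a word $W'\succeq P$. This word holds. Since it
has $\sD$ in position $k$, Lemma~\ref{lm:end} lets us change the newly written
letters to $\sL$. The resulting word is $\preceq W$, so $W$ holds by
Corollary~\ref{cor:order}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (3)$\Rightarrow$(1)]
Assume (3), and let $P_1,\dots,P_k$ hold in $\V$. We first observe that $Q^S$
holds for every $S$. If $Q$ contains $\sD$, then so does $Q^S$, and we use (b)
and Lemma~\ref{lm:tilde}. If $Q$ is solid, then some $P_j$ is solid by (a).
Theorem~\ref{thm:core}(1) with $W=P_j$ then shows that every $\widetilde P_i$
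holds, and we use (b) and Corollary~\ref{cor:order}.

Let $Q[S]$ be the word obtained from $Q$ by replacing the segments $Q_j$ with
$j\in S$ by $\sR^N$ and changing nothing else. We prove that $Q[S]$ holds by
downward induction on $S$. Assume that $Q[S\cup\{j\}]$ holds for all
$j\notin S$. Starting from $Q^S$, we restore the original letters of the
segments $Q_j$, $j\notin S$, one at a time.

Suppose that we have reached a word $Uq^+V$ that holds, where
$q^+\in\{\sD,\sX\}$ has replaced the letter $q$ of $Q_j$. Each letter of $U$
and $V$ is greater than or equal to the corresponding letter of $Q[S]$.
Therefore
\[
 Q[S\cup\{j\}]\preceq U\sR^NV,
\]
and so $U\sR^NV$ holds. By Theorem~\ref{thm:core}, $UqV$ holds. When all
letters are restored, we have shown that $Q[S]$ holds. In particular,
$Q=Q[\emptyset]$ holds.
\end{proof}

\section{Two-element algebras}\label{sec:two}
We now prove (2)$\Rightarrow$(3) in Theorem~\ref{thm:main}. As
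in~\cite{sharp}, the counterexamples are built from two-element algebras.

Suppose first that (a) fails. The algebra $(\mathbb Z_2;x+y+z)$ satisfies
$\M(\sD)$, and hence every $\M(P_i)$. Its term operations with $t(x,y,x)=x$ do
not depend on $y$, so it does not satisfy $\M(Q)$ for the solid pattern $Q$.

For the rest of the section, suppose that (b) fails for the set $S$. Terms for
$\M(\widetilde P_i)$ are also terms for $\M(P_i)$, so we may assume that each
$P_i$ begins and ends with a solid letter. Write $P_{-i}$ for the reversal of
$P_i$, and let $I=\{\pm1,\dots,\pm k\}$. For $i\in I$ let $n_i$ be the length
of $P_i$. Our assumption now reads
\begin{equation}\label{eq:fail}
 P_i\not\preceq Q^S\qquad\text{for all } i\in I.
\end{equation}

Our algebras have ternary basic operations $t_{i,l}$ for $1\leq i\leq k$ and
$1\leq l\leq n_i$. To treat a pattern and its reversal alike, we put
\[
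 t_{-i,\,n_i+1-l}(a,b,c)=t_{i,l}(c,b,a).
\]
A \emph{state} is a function $\pi\colon I\to\mathbb Z$ with $0\leq\pi(i)<n_i$.
The \emph{next letter} of $i$ in the state $\pi$ is the letter of $P_i$ in
position $\pi(i)+1$. Each state determines an idempotent algebra $\bA_\pi$ on
$\{0,1\}$, by the rules $t_{i,l}(a,b,a)=a$ and
\[
 t_{i,l}(0,b,1)=\begin{cases}
 0&\text{if } l\leq\pi(i),\\
 b&\text{if } l=\pi(i)+1\text{ and the next letter of $i$ is }\sR,\\
 1-b&\text{if } l=\pi(i)+1\text{ and the next letter of $i$ is not }\sR,\\
 1&\text{if } l>\pi(i)+1,
 \end{cases}
\]
for all $i\in I$. The values $t_{i,l}(1,b,0)$ are given by the rule for $-i$.
This algebra satisfies $\M(P_i)$, with the idempotent binary operations $s_l$
determined by
\[
 s_l(0,1)=0\iff l\leq\pi(i),\qquad s_l(1,0)=0\iff n_i-l\leq\pi(-i).
\]

We need one more algebra $\bB$. Take $\bA_\pi$ for the zero state, and
redefine $t_{i,l}(0,1,0)$ to be $1$ whenever the $l$-th letter of $P_i$ is
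$\sD$. These values do not occur in $\M(P_i)$, so $\bB$ also satisfies every
$\M(P_i)$. Note that if $t_{i,l}(w_1,w_2,w_3)=0$ in $\bB$, then
\begin{equation}\label{eq:B}
 w_3=1\ \Rightarrow\ (w_1=0,\ l=1),\qquad
 w_1=1\ \Rightarrow\ (w_3=0,\ l=n_i).
\end{equation}

\begin{lm}\label{lm:rel}
Let $\pi$ and $\pi'$ be states.
\begin{enumerate}
\item[(1)] Suppose that $\pi'(i)\geq\pi(i)$ for all $i\in I$, with strict
 inequality whenever the next letter of $i$ in $\pi$ is not $\sR$. Then
 $\{(u,v):u\leq v\}$ is a subuniverse of $\bA_{\pi'}\times\bA_\pi$.
\item[(2)] Suppose that $\pi'(i)=\pi(i)+1$ for all $i\in I$. Then
 $\{(u,v,w):u\leq v\vee w\}$ is a subuniverse of
 $\bA_{\pi'}\times\bA_\pi\times\bB$.
\item[(3)] Suppose that all next letters in $\pi$ are $\sD$. Then
 $\{(u,v,w):u=v\text{ or }w=1\}$ is a subuniverse of
 $\bA_\pi\times\bA_\pi\times\bB$.
\end{enumerate}
\end{lm}
\begin{proof}
Fix $t=t_{i,l}$, and write $n=n_i$. Take three members of the relation in
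question, and let $u,v,w\in\{0,1\}^3$ list their first, second and (where
present) third coordinates. We evaluate $t(u)$, $t(v)$, $t(w)$ in the
corresponding factors. Symmetry below refers to exchanging the first and third
arguments, and $(i,l)$ with $(-i,n+1-l)$.

(1) Suppose that $t(u)=1$ and $t(v)=0$. Then $(u_1,u_3)\neq(0,0)$ and
$(v_1,v_3)\neq(1,1)$. As $u\leq v$, we may assume by symmetry that
$(u_1,u_3)=(v_1,v_3)=(0,1)$. Then $\pi'(i)+1\leq l\leq\pi(i)+1$. Hence
$\pi'(i)=\pi(i)=l-1$, and the next letter of $i$ is $\sR$. But now
$t(u)=u_2\leq v_2=t(v)$, a contradiction.

(2) Suppose that $t(v)=t(w)=0$. We must show that $t(u)=0$. If $u_3=1$, then
$v$ or $w$ has the form $(0,b,1)$, and so
\[
 l\leq\pi(i)+1=\pi'(i)<n.
\]
Symmetrically, $u_1=1$ implies $n+1-l\leq\pi'(-i)<n$. If exactly one of
$u_1,u_3$ is $1$, these inequalities give $t(u)=0$. If neither is, then
$t(u)=0$ as well. If both are, then $1<l<n$, so $w_1=w_3=0$ by~\eqref{eq:B}.
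This forces $v_1=v_3=1$, contrary to $t(v)=0$.

(3) Suppose that $t(w)=0$. We must show that $t(u)=t(v)$. If $w=(0,0,0)$, then
$u=v$. If $w=(0,1,0)$, then the $l$-th letter of $P_i$ is solid, so
$l\neq\pi(i)+1$ and $n+1-l\neq\pi(-i)+1$. Thus $t$ does not depend on its
middle argument in $\bA_\pi$, while $u_1=v_1$ and $u_3=v_3$.

By symmetry, the remaining case is $w_3=1$. Then $l=1$ and $w_1=0$, so
$u_1=v_1$. Since $P_i$ begins and ends with a solid letter, we have
$1\leq\pi(\pm i)\leq n-2$. Consequently $t_{i,1}$ is the first projection in
$\bA_\pi$, and we are done.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $Q=q_1\dots q_m$, and call a segment $Q_j$ \emph{marked} if $j\in S$. We
start with $\pi=0$ and read $Q$ from left to right, updating every $\pi(i)$ by
these rules.
\begin{itemize}
\item On entering a marked segment, even an empty one, increase $\pi(i)$ for
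 as long as the next letter of $i$ is solid. While reading the letters of that
 segment, do nothing more.
\item On reading an $\sR$ outside the marked segments, increase $\pi(i)$ by
 one.
\item On reading an $\sL$ outside the marked segments, or a $\sD$, increase
 $\pi(i)$ by one if the next letter of $i$ is not $\sR$.
\end{itemize}
In these three situations, the letters of $P_i$ passed over can be matched in
$Q^S$ with a block $\sR^N$, a letter $\sX$, and a letter $\sD$, respectively.
By~\eqref{eq:fail}, no $\pi(i)$ ever reaches $n_i$, so $\pi$ is always a
state. Within a marked segment, all next letters are therefore $\sD$. Let
$\pi_j$ be the state after reading $q_1\dots q_j$ and entering the segment
that begins at that point, if there is one.

The product $\bB\times\bA_{\pi_0}\times\dots\times\bA_{\pi_m}$ is a finite
idempotent algebra that satisfies all $\M(P_i)$. Suppose that it satisfies
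$\M(Q)$, with binary terms $r_0,\dots,r_m$ and ternary terms $f_1,\dots,f_m$.
The same identities then hold in each factor. We show by induction that
\[
 r_j(0,1)=0\quad\text{in }\bA_{\pi_j}.
\]
This is clear for $j=0$. For the step from $j-1$ to $j$ there are three cases.

If $q_j$ is $\sD$, or is an $\sL$ outside the marked segments, apply $f_j$ to
the pairs $(0,0),(0,1),(1,1)$. By Lemma~\ref{lm:rel}(1), the value
$r_j(0,1)=f_j(0,0,1)$ in $\bA_{\pi_j}$ is at most the value
$f_j(0,1,1)=r_{j-1}(0,1)=0$ in $\bA_{\pi_{j-1}}$.

In the other two cases $q_j$ is solid. Applying $f_j$ to the triples
$(0,0,0)$, $(1,0,1)$, $(1,1,0)$ in $\bA_{\pi_j}\times\bA_{\pi_{j-1}}\times\bB$
gives
\[
 \big(f_j(0,1,1),\ f_j(0,0,1),\ 0\big).
\]
If $q_j$ is an $\sR$ outside the marked segments, this triple is
$(r_j(0,1),0,0)$, and Lemma~\ref{lm:rel}(2) gives $r_j(0,1)=0$. If $q_j$ is in
a marked segment, then $\pi_j=\pi_{j-1}$, and Lemma~\ref{lm:rel}(3) gives
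$r_j(0,1)=r_{j-1}(0,1)=0$.

For $j=m$ we contradict the identity $r_m(x,z)=z$. Hence (2) fails.
\end{proof}

\section{Day terms}\label{sec:day}
The idea of the proof of Theorem~\ref{thm:day} is to take a Gumm chain of
unknown length and use the Day terms to compress it.

Let $C$ be the set of pairs $(a,d)\in F_2\times F_2$ for which there are
ternary terms $f,g,f',g'$ such that $f(x,y,x)=g(x,y,x)$ and
$f'(x,y,x)=g'(x,y,x)$ hold in $\V$, and
\begin{align*}
 &f(x,x,z)=a,&& g(x,x,z)=d,&& f(x,z,z)=g(x,z,z)=z,\\
 &f'(x,z,z)=a,&& g'(x,z,z)=d,&& f'(x,x,z)=g'(x,x,z)=x.
\end{align*}

\begin{lm}\label{lm:C}
The relation $C$ is symmetric and admissible, and it contains $E$.
\end{lm}
\begin{proof}
Symmetry is clear. For admissibility, apply the given term to the witnesses
and use its idempotence. If $t(x,y,x)=x$, then the terms
\[
 f=t(y,x,z),\quad g=t(y,z,z),\quad f'=t(x,x,y),\quad g'=t(x,z,y)
\]
show that $(t(x,x,z),t(x,z,z))\in C$.
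\end{proof}

\begin{thm}\label{thm:daygeneral}
Let $n\geq2$, and let $Q=q_1\dots q_{n-1}$ be a pattern in which
$q_{n-1}=\sD$, the other letters are solid, and for each odd $j<n-1$ exactly
one of $q_j,q_{j+1}$ is $\sR$. Then $\mathrm{Day}(n)$ implies $\M(Q)$.
\end{thm}
\begin{proof}
Let $m_0,\dots,m_n$ be Day terms of $\V$. Call two $Q$-walks $a,d$
\emph{adjacent} if $(a_j,d_j)\in C$ for all even $j\leq n-2$. For odd
$j\leq n-1$, let $w_j=z$ if $q_j=\sR$, and $w_j=x$ otherwise. For adjacent
walks $a,d$ and $0\leq j\leq n-1$, define
\[
 \mu(a,d)_j=\begin{cases}
 m_j(a_j,a_j,d_j,d_j)&\text{if $j$ is even},\\
 m_j(a_j,w_j,w_j,d_j)&\text{if $j$ is odd}.
 \end{cases}
\]
By the Day equations, $m_j$ may be replaced by $m_{j+1}$ in both lines. In
particular, the sequence $\mu(a,d)$ runs from $a_0$ to $d_{n-1}$.

We claim that $\mu(a,d)$ is a $Q$-walk. Consider the edge $j$, and write
$\{j-1,j\}=\{k,l\}$ with $k$ even and $l$ odd. The entries at its ends are
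\[
 u=m_j(a_k,a_k,d_k,d_k)\qquad\text{and}\qquad v=m_j(a_l,w_l,w_l,d_l).
\]
By the assumption on $Q$, the edge points from $k$ to $l$ if $w_l=z$, and from
$l$ to $k$ if $w_l=x$. If the edge is dashed, then the required arrow follows
from the admissibility of $F$ and from $x\dashrightarrow b\dashrightarrow z$
for all $b\in F_2$.

If the edge is solid, then $k\leq n-2$. Let $f,g,f',g'$ witness
$(a_k,d_k)\in C$, and let $t,t'$ be absorbing terms that witness the $j$-th
edges of $a$ and $d$. Because $m_j(x,y,y,x)=x$, the ternary terms
$m_j(t,f,g,t')$ and $m_j(t,f',g',t')$ are absorbing. The first witnesses
$u\to v$ when $w_l=z$, and the second witnesses $v\to u$ when $w_l=x$. This
proves the claim.

Next, if $a$ is adjacent to $d$ and $d$ is adjacent to $e$, then $\mu(a,d)$ is
adjacent to $\mu(d,e)$, since $C$ is admissible.

Call a sequence $a^0,\dots,a^r$ of $Q$-walks a \emph{ladder} if consecutive
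walks are adjacent, $a^0$ starts at $x$, and $a^r$ ends at $z$. If $r\geq1$,
then by what we have proved,
\[
 \mu(a^0,a^1),\ \mu(a^1,a^2),\ \dots,\ \mu(a^{r-1},a^r)
\]
is a shorter ladder. Repeating this step, in the manner of de Casteljau's
algorithm, reduces any ladder to a single $Q$-walk from $x$ to $z$.

It remains to find one ladder. The variety $\V$ is CM by~\cite{day}, so it has
Gumm terms by~\cite{gumm}. Thus there are $x=b_0,b_1,\dots,b_r$ in $F_2$, with
consecutive elements related by $E\cup E^{-1}$ and with
$z\dashrightarrow b_r$. By Lemma~\ref{lm:C}, the constant walks
$\bar b_0,\dots,\bar b_{r-1}$, followed by the walk $(b_r,\dots,b_r,z)$, form
a ladder.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:day}]
If $n=2k+2$, then Theorem~\ref{thm:daygeneral} applies to $(\sL\sR)^k\sD$ and
to $(\sR\sL)^k\sD$. If $n=2k+3$, it applies to $(\sR\sL)^k\sR\sD$. In either
case we have a Gumm chain of length $n-1$, and Corollary~\ref{cor:order} gives
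$\M(\sR^{n-2}\sD)$. This is (1).

If $\V$ is CD, then Corollary~\ref{cor:solid} changes the final $\sD$ of these
patterns to $\sL$. For even $n$ we obtain $(\sL\sR)^k\sL$ and, by
Corollary~\ref{cor:order}, also $(\sR\sL)^k\sR$. For odd $n$ we obtain
$(\sR\sL)^{k+1}$ and its reversal. This is (2).

Finally, consider the variety defined by the equations $\M(\sL^{n-1})$. It is
CD and has $n$-permuting congruences. Therefore its congruences satisfy
\[
 \alpha\cap\big(\beta\circ(\alpha\cap\gamma)\circ\beta\big)
 \subseteq(\alpha\cap\beta)\vee(\alpha\cap\gamma)
 =(\alpha\cap\beta)\circ(\alpha\cap\gamma)\circ\cdots,
\]
with $n$ factors on the right. This inclusion is the standard congruence form
of $\mathrm{Day}(n)$, see~\cite{day,sharp}. By Corollary~\ref{cor:cm}, the
variety satisfies no $\M(Q)$ with $Q$ of length less than $n-1$.
\end{proof}

\section{Final Remarks}
Outside the congruence modular case, the sets $S$ in Theorem~\ref{thm:main}
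cannot be dispensed with. Let $P=\sR\sR\sR\sD\sR$ and
$Q=\sR\sR\sD\sR\sL\sR$. Neither $P$ nor its reversal is $\preceq Q$. However,
$P\preceq Q^{\emptyset}=\sX\sX\sD\sX\sD\sX$, and $P\preceq Q^S$ whenever
$0\in S$, while the reversal of $P$ is $\preceq Q^{\{1\}}=\sX\sX\sD\sR^5$. So
$\M(P)$ implies $\M(Q)$.

For a given $S$, condition (b) is checked by greedy matching. Implication
between path conditions is therefore decidable, and lies in coNP. We do not
know whether it can be decided in polynomial time.

We have used Day terms only as a hypothesis. Their optimal number as a
conclusion is determined for many patterns in~\cite{sharp}, and our results
suggest asking for a complete answer.

\begin{prob}
Given patterns $P_1,\dots,P_k$ that imply congruence modularity, what is the
least $n$ such that $\M(P_1),\dots,\M(P_k)$ together imply $\mathrm{Day}(n)$?
\end{prob}

\end{document}
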